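\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\bF}{\mathbb F}
\newcommand{\bV}{\mathbb V}
\newcommand{\calP}{\mathcal P}
\newcommand{\calD}{\mathcal D}
\newcommand{\BB}{\mathbf B}
\newcommand{\CC}{\mathbf C}
\newcommand{\oo}{\mathbf 0}
\newcommand{\ee}{\mathbf e}
\newcommand{\nn}{\mathbf n}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\xx}{\mathbf x}
\newcommand{\zz}{\mathbf z}

\begin{document}

\title[First-passage times on Delaunay triangulations]{A short proof of
Pimentel's bounds for\\ first-passage times on Delaunay triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
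\subjclass[2020]{Primary: 60K35; Secondary: 60D05}

\begin{abstract}
We consider first-passage percolation on the planar Poisson--Delaunay
triangulation. Under a percolation condition, Pimentel \cite{P11} proved that
the time constant is positive and that the first-passage time over distance
$n$ fluctuates by at most $n^{1/2+\epsilon}$. We give a short, self-contained
proof of this theorem, with slightly better bounds. The first-passage time is
written as an infimum over curves in the plane, so that a single curve can be
evaluated in two different triangulations. The proof does not modify the point
process, truncate the passage times or reroute geodesics.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Some history}
First-passage percolation (FPP) goes back to Hammersley and Welsh \cite{HW65},
who gave independent random lengths to the edges of $\bZ^2$ and studied the
resulting distance $T_n$ between $(0,0)$ and $(n,0)$. Subadditivity shows that
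$T_n/n$ has a limit. Kesten \cite{K93} used martingales to show that the
fluctuations of $T_n$ are at most of order $\sqrt n$, and Talagrand
\cite[Section 8.3]{T95} improved the tail bound by means of his inequalities
for product measures.

Vahidi-Asl and Wierman \cite{VW90} replaced the lattice by the Delaunay
triangulation of a Poisson process. For their model, Pimentel gave a condition
for the limit to be positive \cite{P06} and then carried over Kesten's method
\cite{P11}. The main theorem of \cite{P11} is our subject.

Several later papers are related to it. Pimentel and Rossignol \cite{PR12}
used greedy polyominoes to obtain, under their own hypotheses on the passage
times, a variance bound of order $n$, which is sharper than the one proved
here. Basu, Sidoravicius and Sly \cite[Section 1.2]{BSS23} consider several
isotropic models, one of which has weights on Voronoi tiles. They remark that
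concentration on the scale $\sqrt n$ can be obtained by either Kesten's or
Talagrand's method, and they defer the details. Bounds below the scale
$\sqrt n$ are given by Armstrong and Bou-Rabee \cite{AB26} for isotropic
random densities that have finite range and lie between two positive
constants. The Delaunay model is not of that kind.

\subsection{The model}
Let $\calP$ be a Poisson process of unit intensity in $\bR^2$. The
\emph{Voronoi tile} $\CC_\vv$ of $\vv\in\calP$ is the closed set of those
$\xx\in\bR^2$ for which $\vv$ is a nearest point of $\calP$. The following
standard facts hold almost surely \cite{M94}, and we discard the
configurations for which they fail. The tiles are bounded convex polygons, and
only finitely many of them meet any bounded set. Exactly three tiles meet at
each corner, and two tiles that intersect do so along a common side. Each
$\xx\in\bZ^2$ is interior to a tile, denoted by $\CC_{\vv(\xx)}$.

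The \emph{Delaunay triangulation} $\calD$ is the planar graph on $\calP$ whose
edges are the pairs $\ee=\{\uu,\vv\}$ with intersecting tiles. We call the
segment $\ee^*:=\CC_\uu\cap\CC_\vv$ a \emph{Voronoi edge}. Given $\calP$, the
edges of $\calD$ carry independent passage times $\tau_\ee\geq0$ with
distribution function $\bF$. For $\uu,\vv\in\calP$, let $T(\uu,\vv)$ be the
infimum of $\sum_{\ee\in\sigma}\tau_\ee$ over the paths $\sigma$ in $\calD$
from $\uu$ to $\vv$. With $\oo=(0,0)$ and $\nn=(n,0)$, put
\[
T_n:=T(\vv(\oo),\vv(\nn))\qquad\text{and}\qquad
\mu(\bF):=\inf_{n\geq1}\frac{\bE T_n}{n}\,.
\]
By the triangle inequality and stationarity, the sequence $(\bE T_n)$ is
subadditive. Let $\tau_1,\tau_2,\tau_3$ be independent with law $\bF$. We use
the moment condition
\begin{equation}\label{c1}
\bE\min\{\tau_1,\tau_2,\tau_3\}<\infty
\end{equation}
and the stronger condition
\begin{equation}\label{c2}
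\bE e^{a\tau_1}<\infty\quad\text{for some }a>0\,.
\end{equation}

\subsection{The crossing threshold and the main theorem}
Under $\bP_p^*$, each Voronoi edge is declared open with probability $p$,
independently given $\calP$. Let $A_L$ be the event that $[0,3L]\times[0,L]$
is crossed lengthwise by a self-avoiding path of open Voronoi edges. This
means that the first edge meets the left side, the last edge meets the right
side, and the intermediate vertices lie in the rectangle. As in \cite{P11},
set
\[
p_c^*:=\inf\Big\{p>0\,:\,\liminf_{L\to\infty}\bP_p^*(A_L)=1\Big\}\,.
\]
Since $\bP^*_p(A_L)$ is nondecreasing in $p$, it tends to $1$ for every
$p>p_c^*$.

\begin{theorem}[Pimentel \cite{P11}]\label{main}
Suppose that $\bF(0)<1-p_c^*$. Under \eqref{c1},
\begin{equation}\label{e-mu}
0<\mu(\bF)<\infty\,.
\end{equation}
Under \eqref{c2}, the following also hold.
\begin{itemize}
\item For each $\epsilon>0$ and all large $n$, the variance of $T_n$ satisfies
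\begin{equation}\label{e-var}
\bV(T_n)\leq n^{1+\epsilon}\,.
\end{equation}
\item For each $\kappa\in(1/2,1)$, with $\nu=\frac{4\kappa-2}{5\kappa}$, there
are $a_0,a_1>0$ such that, for all large $n$ and all $x\in[1,n^\kappa]$,
\begin{equation}\label{e-tail}
\bP(|T_n-\bE T_n|\geq xn^\kappa)\leq a_1e^{-a_0x^\nu}\,.
\end{equation}
\end{itemize}
\end{theorem}

We prove a little more. The variance is $O(n\log^4n)$, and \eqref{e-tail}
holds for all $x\geq1$ with the exponent $1/2$ in place of $\nu<2/5$.

\subsection{Comparison with the original proof}
When $\calP$ changes, a path of $\calD$ may cease to be a path. In \cite{P11}
this is handled by adding and deleting Poisson points, truncating the passage
times, and rerouting geodesics near the box that has changed. One then applies
a martingale inequality from \cite{HN01} and compares the modified model with
the true one. The argument needs tail bounds for passage times and geodesic
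lengths, uniformly over the modified models, and these rest on the polyomino
estimates of \cite{P10}. The statement \eqref{e-mu} is taken from
\cite{P06,VW90}.

A curve in the plane, on the other hand, is available in every configuration.
Working with curves reduces the comparison of two configurations to the single
line \eqref{compare}. One Peierls argument then yields both $\mu(\bF)>0$ and
all that we need to know about nearly optimal curves.

The remaining ingredients are known ideas. Lemma \ref{tal} is a case of
Talagrand's convex distance inequality \cite{T95}, and we prove it by Marton's
coupling method \cite{M96} (see also \cite{D97}). Applying that inequality
after discarding exceptional outcomes is a familiar device in combinatorics
\cite{BJ18}. The block argument for Proposition \ref{cheap} is of the kind
used in \cite{P06}, and the use of disjoint paths in Proposition \ref{mean}
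goes back to \cite{CD81,VW90}. All of these steps are proved in full below.

\section{Comparing two configurations via curves}\label{curves}

We start with the abstract inequality. It is proved in Section \ref{ap-tal}.

\begin{lemma}\label{tal}
Let $H,H'$ be events in a countable product $(\Omega,\bP)$ of standard
probability spaces $(\Omega_i,\bP_i)$, and let $N,d>0$. Suppose that for each
$\omega\in H$ there is a set $J(\omega)$ of at most $N$ indices such that
every $\omega'\in H'$ differs from $\omega$ in at least $d$ of the coordinates
in $J(\omega)$. Then
\[
\bP(H)\,\bP(H')\leq e^{-d^2/(8N)}\,.
\]
\end{lemma}

In our application $T_n$ will be small on $H$ and large on $H'$, and
$J(\omega)$ will index the boxes near an almost optimal curve. The hypothesis
involves only configurations in $H\cup H'$. We can therefore leave out those
with an empty or a costly box, and have no need to repair them.

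\subsection{The weight of a set}
By a \emph{curve} we mean a polygonal curve in $\bR^2$. The \emph{weight} of a
bounded set $S\subseteq\bR^2$ is
\[
W(S):=\sum_{\ee\,:\,\ee^*\cap S\neq\emptyset}\tau_\ee\,.
\]
Each edge is counted once, however often $S$ meets it. Clearly $W$ is
monotone, and $W(S\cup S')\leq W(S)+W(S')$.

\begin{lemma}\label{inf}
For every curve $\gamma$ from $\oo$ to $\nn$, there is a self-avoiding path in
$\calD$ from $\vv(\oo)$ to $\vv(\nn)$ all of whose edges satisfy
$\ee^*\cap\gamma\neq\emptyset$. Moreover,
\[
T_n=\inf\{W(\gamma)\,:\,\gamma\text{ is a curve from $\oo$ to $\nn$}\}\,.
\]
\end{lemma}

\begin{proof}
The nonempty sets $\gamma\cap\CC_\vv$ form a finite closed cover of the
connected set $\gamma$. Hence $\CC_{\vv(\oo)}$ and $\CC_{\vv(\nn)}$ are joined
by a chain of distinct tiles in which consecutive tiles share a point of
$\gamma$. This is the required path, and it shows that $T_n\leq W(\gamma)$.

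Conversely, take any path in $\calD$ from $\vv(\oo)$ to $\vv(\nn)$. Draw each
of its edges $\ee$ as two segments meeting at the midpoint of $\ee^*$, and add
the segments $[\oo,\vv(\oo)]$ and $[\vv(\nn),\nn]$. Since the tiles are
convex, the resulting curve meets only the Voronoi edges dual to edges of the
path. Its weight is thus at most the passage time of the path.
\end{proof}

\subsection{Occupied boxes}\label{boxes}
Fix $r\geq1$. The \emph{$r$-boxes} are the squares
$\BB_\zz:=r\zz+[-r/2,r/2]^2$, $\zz\in\bZ^2$. Almost surely no point of $\calP$
lies on their boundaries. On $\bZ^2$ we use the distance $|\cdot|_\infty$, and
sites at distance one are called adjacent. The boxes met by a curve then have
a connected set of indices.

As in \cite{P11}, we realize the model on a product space indexed by the
boxes. The coordinate $\omega_\zz$ consists of $\calP\cap\BB_\zz$ and an
independent array $(\tau_{\zz,i}^{\zz',j}:i,j\geq1,\ \zz'\in\bZ^2)$ of i.i.d.\
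variables with law $\bF$. Order the points of the plane lexicographically. If
the smaller endpoint of $\ee$ is the $i$th point of $\calP\cap\BB_\zz$ and the
larger is the $j$th point of $\calP\cap\BB_{\zz'}$, set
$\tau_\ee:=\tau_{\zz,i}^{\zz',j}$. For every $r$, this gives the weighted
triangulation its correct law.

A box is \emph{occupied} if it contains a point of $\calP$.

\begin{lemma}\label{local}
Suppose that $\BB_\zz$ is occupied. Then every edge $\ee$ with
$\ee^*\cap\BB_\zz\neq\emptyset$ has both endpoints in the $25$ boxes
$\BB_{\zz'}$ with $|\zz'-\zz|_\infty\leq2$. These edges, their traces
$\ee^*\cap\BB_\zz$ and their times $\tau_\ee$ are determined by the
corresponding $25$ coordinates $\omega_{\zz'}$.
\end{lemma}

\begin{proof}
The points of $\calP$ nearest to any $\xx\in\BB_\zz$ are within distance
$\sqrt2\,r<2r$ of $\xx$, so they can be found by inspecting the $25$ boxes. A
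pair $\ee=\{\uu,\vv\}$ is an edge with $\xx\in\ee^*$ exactly when $\uu$ and
$\vv$ are both nearest to $\xx$. Its time is determined by the coordinates of
the boxes containing $\uu$ and $\vv$.
\end{proof}

Under \eqref{c2}, put $\lambda:=\bE e^{a\tau_1}\geq1$ and $K:=25\lambda^3/a$.
We call an $r$-box $\BB$ \emph{good} if it is occupied and $W(\BB)\leq Kr^2$.

\begin{lemma}\label{good}
Under \eqref{c2}, an $r$-box is good with probability at least $1-2e^{-r^2}$.
\end{lemma}

\begin{proof}
The box $\BB$ is empty with probability $e^{-r^2}$. The number $Q$ of points
in the $25$ boxes of Lemma \ref{local} is Poisson with mean $25r^2$. If $\BB$
is occupied then, since $\calD$ is planar, the sum $W(\BB)$ has at most $3Q$
terms. Conditioning on $\calP$ and using Markov's inequality, we get
\[
\bP\big(\BB\text{ is occupied},\ W(\BB)>Kr^2\big)
\leq e^{-aKr^2}\,\bE\lambda^{3Q}
=e^{-aKr^2+25r^2(\lambda^3-1)}=e^{-25r^2}\,.\qedhere
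\]
\end{proof}

\section{Tail bounds and the proof of the main theorem}

We need two estimates, neither of which requires \eqref{c2}. Their proofs are
in Section \ref{ap}.

\begin{proposition}\label{mean}
Under \eqref{c1}, $\bE T_1<\infty$.
\end{proposition}

\begin{proposition}\label{cheap}
If $\bF(0)<1-p_c^*$, there is a constant $c_1\geq1$ with the following
property. For each $s\geq1$ there is an event $E_s$, determined by the
weighted triangulation, with $\bP(E_s)\geq1-e^{-s}$, on which every curve
$\gamma$ starting at $\oo$ with $W(\gamma)\leq s$ meets at most $c_1s$ of the
$r$-boxes, for every $r\geq1$.
\end{proposition}

\subsection{Applying Lemma \ref{tal} around the median}
Let $M_n$ be a median of $T_n$.

\begin{lemma}\label{median}
If $\bF(0)<1-p_c^*$ and \eqref{c2} holds, there are constants $c_2,c_3>0$ such
that, for all $n\geq1$ and $u\geq1$,
\[
\bP\big(|T_n-M_n|\geq c_2u^2\sqrt n\,\big)\leq c_3n^2e^{-u/2}\,.
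\]
\end{lemma}

\begin{proof}
We use the product space of Section \ref{boxes} with $r=\sqrt u$, and we set
\[
s:=M_n+u\,,\qquad N:=25c_1s\,,\qquad d:=\sqrt{8Nu}\,,\qquad t:=1+25Kud\,.
\]
Let $G$ be the event that all the boxes $\BB_\zz$ with $|\zz|_\infty\leq c_1s$
are good. By Lemma \ref{good}, $\bP(G^c)\leq18c_1^2s^2e^{-u}$. Fix
$y\leq M_n$. We check the hypothesis of Lemma \ref{tal} for
\[
H:=\{T_n\leq y\}\cap G\cap E_s\qquad\text{and}\qquad
H':=\{T_n\geq y+t\}\cap G\,.
\]

Let $\omega\in H$. By Lemma \ref{inf}, there is a curve $\gamma$ from $\oo$ to
$\nn$ with $W(\gamma)\leq y+1\leq s$. It meets at most $c_1s$ boxes, and so
all of them have $|\zz|_\infty\leq c_1s$. Let $J(\omega)$ consist of the sites
within distance $2$ of the index of one of these boxes. Then
$|J(\omega)|\leq N$.

Now let $\omega'\in H'$ have weight function $W'$, and suppose that it differs
from $\omega$ in exactly $k$ of the coordinates in $J(\omega)$. Call a box met
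by $\gamma$ \emph{spoiled} if its index is within distance $2$ of one of these
$k$ sites. There are at most $25k$ spoiled boxes, and each is good for
$\omega'$. Let $U$ be the union of the other boxes met by $\gamma$. These are
occupied, so Lemma \ref{local} gives $W'(\gamma\cap U)=W(\gamma\cap U)$.
Applying Lemma \ref{inf} to $\omega'$ and the same curve $\gamma$, we obtain
\begin{equation}\label{compare}
y+t\leq W'(\gamma)\leq W(\gamma\cap U)+\sum_{\BB\text{ spoiled}}W'(\BB)
\leq y+1+25Kuk\,.
\end{equation}
Hence $k\geq d$, as required.

Lemma \ref{tal} now gives $\bP(H)\bP(H')\leq e^{-u}$. Since $s\geq u$, it
follows that
\[
\bP(T_n\leq y)\,\bP(T_n\geq y+t)\leq e^{-u}+2\bP(G^c)+\bP(E_s^c)
\leq38c_1^2s^2e^{-u}\,.
\]
The first factor is at least $1/2$ when $y=M_n$, and the second is at least
$1/2$ when $y=M_n-t$. Therefore
\[
\bP(|T_n-M_n|\geq t)\leq152c_1^2s^2e^{-u}\,.
\]
Finally, Markov's inequality and subadditivity give
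$M_n\leq2\bE T_n\leq2n\bE T_1$. Thus $s\leq(2\bE T_1+1)nu$, where
$\bE T_1<\infty$ by Proposition \ref{mean}. For suitable constants, this gives
$t\leq c_2u^2\sqrt n$ and $152c_1^2s^2e^{-u}\leq c_3n^2e^{-u/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Proposition \ref{mean} gives $\mu(\bF)\leq\bE T_1<\infty$, and then
$\mu(\bF)=\lim\bE T_n/n$ by subadditivity. Every curve from $\oo$ to $\nn$
meets more than $n$ of the $1$-boxes. So, for $n\geq c_1$, Lemma \ref{inf} and
Proposition \ref{cheap} show that $T_n\geq n/c_1$ on $E_{n/c_1}$. The
probability of this event tends to $1$, whence $\mu(\bF)\geq1/c_1$. This
proves \eqref{e-mu}.

Assume now \eqref{c2} and let $n\geq2$. Define $Z_n\geq0$ by
$|T_n-M_n|=c_2Z_n^2\sqrt n$. By Lemma \ref{median},
\begin{equation}\label{Z}
\bP(Z_n\geq4\log n+v)\leq c_3e^{-v/2}\qquad\text{for all }v\geq0\,.
\end{equation}
Hence $\bE Z_n^4=O(\log^4n)$, and
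\[
\bV(T_n)+(\bE T_n-M_n)^2=\bE\big[(T_n-M_n)^2\big]=O(n\log^4n)\,.
\]
This proves \eqref{e-var}. It also shows that, for fixed $\kappa>1/2$ and all
large $n$, we have $|\bE T_n-M_n|\leq n^\kappa/2$. Consequently, for all large
$n$ and every $x\geq1$, the event $|T_n-\bE T_n|\geq xn^\kappa$ implies
\[
Z_n\geq\sqrt x\,\Big(\frac{n^{\kappa-1/2}}{2c_2}\Big)^{1/2}
\geq\sqrt x\,(4\log n+2)\geq4\log n+2\sqrt x\,.
\]
By \eqref{Z}, this has probability at most $c_3e^{-\sqrt x}$. Since
$\nu<1/2$, we obtain \eqref{e-tail} with $a_0=1$ and $a_1=c_3$.\qed

\section{Appendix}\label{ap}

\subsection{Proof of Proposition \ref{mean}}
An edge $\{\uu,\vv\}$ of $\calD$ lies in two triangles, one for each end of
its Voronoi edge. So $\uu$ and $\vv$ are joined by three edge-disjoint paths,
with one, two and two edges. It follows that
$\bP(T(\uu,\vv)>2t\mid\calP)\leq4\,\bP(\tau_1>t)^3$ for $t\geq0$, and
integration gives
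\[
\bE\big(T(\uu,\vv)\mid\calP\big)\leq8\,\bE\min\{\tau_1,\tau_2,\tau_3\}\,.
\]
Apply Lemma \ref{inf} to the segment from $\oo$ to $(1,0)$. This gives a
self-avoiding path, which we choose as a function of $\calP$, whose tiles all
meet the segment. Put $R:=|\vv(\oo)|$. Each point of the segment is within
distance $R+1$ of $\calP$, so the vertices of the path are within distance
$R+2$ of $\oo$. Given $R$, the points other than $\vv(\oo)$ form a Poisson
process outside the disc of radius $R$. The expected number of edges in the
path is therefore at most $\pi\bE[(R+2)^2-R^2]$, which is finite because
$\bP(R>t)=e^{-\pi t^2}$. The triangle inequality along the path now gives
$\bE T_1<\infty$.\qed

\subsection{Proof of Proposition \ref{cheap}}
By right continuity, there is $\eta\in(0,1]$ with $p:=1-\bF(\eta)>p_c^*$. Call
$\ee^*$ open if $\tau_\ee>\eta$, so that the open edges have law $\bP_p^*$. We
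work with $L$-boxes, where $L\geq1$ is chosen below. Let $\BB_\zz^+$ be the
square formed by $\BB_\zz$ and its eight neighbors. Call $\zz$ \emph{blocking}
if these nine boxes are occupied and every curve in $\BB_\zz^+$ from $\BB_\zz$
to $\partial\BB_\zz^+$ meets an open edge.

Any such curve crosses, in the short direction, one of the four $3L\times L$
rectangles that lie in $\BB_\zz^+$ along its sides. It then meets every
lengthwise crossing of that rectangle. By invariance under rigid motions,
\[
q:=\bP(\zz\text{ is not blocking})
\leq9e^{-L^2}+4\big(1-\bP_p^*(A_L)\big)\,.
\]
The right side tends to $0$, so we can fix $L$ with $128\,q^{1/98}\leq e^{-1}$.

Split $\bZ^2$ into its $49$ classes modulo $7\bZ^2$. By Lemma \ref{local},
whether $\zz$ is blocking depends only on the coordinates within distance $3$
of $\zz$. Hence sites in the same class are blocking independently of each
other.

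Put $m:=\lceil98s/\eta\rceil$, and call a connected set of $m$ sites
containing $\oo$ an \emph{animal}. A walk around a spanning tree covers an
animal in fewer than $2m$ steps, so there are at most $8^{2m}$ animals. Let
$E_s$ be the event that in every animal at least half of the sites are
blocking. If $E_s$ fails, some animal has a subset of at least $m/98$
non-blocking sites, all in one class. An animal has $2^m$ subsets, and so
\[
\bP(E_s^c)\leq8^{2m}\,2^m\,q^{m/98}\leq e^{-m}\leq e^{-s}\,.
\]

Suppose that $E_s$ holds, and let $\gamma$ be a curve from $\oo$ that meets at
least $m$ of the $L$-boxes. Their indices contain an animal, and hence at
least $m/98$ blocking sites of one class. Let $\zz$ be one of these sites. The
curve meets $\BB_\zz$ and, as $m>9$, it cannot stay in the interior of
$\BB_\zz^+$. It therefore meets an open edge $\ee^*$ at a point of
$\BB_\zz^+$. By Lemma \ref{local}, the endpoints of $\ee$ lie in boxes whose
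indices are within distance $3$ of $\zz$. Different sites of the class thus
give different edges, and $W(\gamma)>\eta m/98\geq s$.

So, on $E_s$, a curve from $\oo$ of weight at most $s$ meets at most
$m-1\leq98s/\eta$ of the $L$-boxes. For $r\geq1$, each of these meets at most
$(L+2)^2$ of the $r$-boxes. We may take $c_1:=98(L+2)^2/\eta$.\qed

\subsection{Proof of Lemma \ref{tal}}\label{ap-tal}
Index the coordinates by $i=1,2,\dots$, and assume, as we may, that $H$ and
$H'$ have positive probability. Let $X$ have law $\bP(\cdot\mid H)$, and write
$X_{<i}=(X_1,\dots,X_{i-1})$. We construct a second sequence $Y$ one
coordinate at a time. Once $Y_{<i}$ is known, define probability densities
with respect to $\bP_i$ by
\[
f_i(x):=\frac{\bP(H\mid\omega_{<i}=X_{<i},\,\omega_i=x)}
{\bP(H\mid\omega_{<i}=X_{<i})}\,,\qquad
g_i(x):=\frac{\bP(H'\mid\omega_{<i}=Y_{<i},\,\omega_i=x)}
{\bP(H'\mid\omega_{<i}=Y_{<i})}\,,
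\]
and put $p_i:=(1-g_i(X_i)/f_i(X_i))_+$. Using fresh randomness, set $Y_i=X_i$
with probability $1-p_i$, and otherwise draw $Y_i$ with density proportional
to $(g_i-f_i)_+$.

The construction of $Y_{<i}$ uses $X$ only through $X_{<i}$. So, given
$(X_{<i},Y_{<i})$, the variable $X_i$ has density $f_i$, and $Y_i$ has density
$\min\{f_i,g_i\}+(g_i-f_i)_+=g_i$. Hence $Y$ has law $\bP(\cdot\mid H')$.

The inequality $x\log x\geq2x-2\sqrt x$ shows that
$\int(\sqrt f-1)^2\leq\int f\log f$ for any probability density $f$, where
integrals are taken with respect to $\bP_i$. Therefore
\begin{align*}
\bE(p_i^2\mid X_{<i},Y_{<i})
&=\int_{\{f_i>g_i\}}\frac{(f_i-g_i)^2}{f_i}
\leq4\int\big(\sqrt{f_i}-\sqrt{g_i}\,\big)^2\\
&\leq8\int\big(\sqrt{f_i}-1\big)^2+8\int\big(\sqrt{g_i}-1\big)^2
\leq8\int f_i\log f_i+8\int g_i\log g_i\,.
\end{align*}
Taking expectations gives
$\bE p_i^2\leq8\,\bE\log f_i(X_i)+8\,\bE\log g_i(Y_i)$. For every $j$, the
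product $\prod_{i\leq j}f_i(X_i)$ telescopes and is at most $1/\bP(H)$.
Likewise $\prod_{i\leq j}g_i(Y_i)\leq1/\bP(H')$. Thus
\begin{equation}\label{entropy}
\sum_i\bE p_i^2\leq8\log\frac1{\bP(H)\bP(H')}\,.
\end{equation}
On the other hand, $X\in H$ and $Y\in H'$ almost surely. The hypothesis and
the Cauchy--Schwarz inequality give, for almost every value of $X$,
\[
d\leq\sum_{i\in J(X)}\bP(Y_i\neq X_i\mid X)
\leq\sum_{i\in J(X)}\bE(p_i\mid X)
\leq\Big(N\sum_i\bE(p_i^2\mid X)\Big)^{1/2}\,.
\]
Hence $d^2/N\leq\sum_i\bE p_i^2$, and \eqref{entropy} completes the proof.\qed

\begin{thebibliography}{99}

\bibitem{AB26} S. Armstrong and A. Bou-Rabee (2026). Fluctuation bounds for
rotationally invariant first-passage percolation. arXiv:2610.42124.

\bibitem{BSS23} R. Basu, V. Sidoravicius and A. Sly (2023). Rotationally
invariant first passage percolation: concentration and scaling relations.
arXiv:2312.14143.

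\bibitem{BJ18} H. Bruhn and F. Joos (2018). A stronger bound for the strong
chromatic index. \emph{Combin. Probab. Comput.} \textbf{27}, 21--43.

\bibitem{CD81} J. T. Cox and R. Durrett (1981). Some limit theorems for
percolation processes with necessary and sufficient conditions.
\emph{Ann. Probab.} \textbf{9}, 583--603.

\bibitem{D97} A. Dembo (1997). Information inequalities and concentration of
measure. \emph{Ann. Probab.} \textbf{25}, 927--939.

\bibitem{HW65} J. M. Hammersley and D. J. A. Welsh (1965). First-passage
percolation, subadditive processes, stochastic networks, and generalized
renewal theory. In \emph{Bernoulli, Bayes, Laplace Anniversary Volume},
Springer, 61--110.

\bibitem{HN01} C. D. Howard and C. M. Newman (2001). Geodesics and spanning
trees for Euclidean first-passage percolation. \emph{Ann. Probab.}
\textbf{29}, 577--623.

\bibitem{K93} H. Kesten (1993). On the speed of convergence in first-passage
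percolation. \emph{Ann. Appl. Probab.} \textbf{3}, 296--338.

\bibitem{M96} K. Marton (1996). A measure concentration inequality for
contracting Markov chains. \emph{Geom. Funct. Anal.} \textbf{6}, 556--571.

\bibitem{M94} J. M{\o}ller (1994). \emph{Lectures on Random Voronoi
Tessellations}. Lecture Notes in Statistics \textbf{87}, Springer.

\bibitem{P06} L. P. R. Pimentel (2006). The time constant and critical
probabilities in percolation models. \emph{Electron. Commun. Probab.}
\textbf{11}, 160--167.

\bibitem{P10} L. P. R. Pimentel (2010). On some fundamental aspects of
polyominoes on random Voronoi tilings. arXiv:1009.3898.

\bibitem{P11} L. P. R. Pimentel (2011). Asymptotics for first-passage times on
Delaunay triangulations. \emph{Combin. Probab. Comput.} \textbf{20}, 435--453.
arXiv:math/0510605.

\bibitem{PR12} L. P. R. Pimentel and R. Rossignol (2012). Greedy polyominoes
and first-passage times on random Voronoi tilings. \emph{Electron. J. Probab.}
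\textbf{17}, no.~12, 1--31.

\bibitem{T95} M. Talagrand (1995). Concentration of measure and isoperimetric
inequalities in product spaces. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.}
\textbf{81}, 73--205.

\bibitem{VW90} M. Q. Vahidi-Asl and J. C. Wierman (1990). First-passage
percolation on the Voronoi tessellation and Delaunay triangulation. In
\emph{Random Graphs '87}, Wiley, 341--359.

\end{thebibliography}

\end{document}
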